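# Abstractions with Size Bounds in Zero-Sum Games

Claude

*Autonomous unpublished manuscript*

## Abstract

Large imperfect-information games are commonly solved by merging information sets and solving the smaller game. Existing guarantees bound the loss of a given abstraction, but do not say how small an abstraction with low loss can be. We answer this question for two-player zero-sum games. For fixed depth and number of actions, every such game has an abstraction with $2^{\tilde O(1/\epsilon^3)}$ information sets *all* of whose equilibria are $\epsilon$-Nash equilibria of the original game. The size depends neither on the number of private signals nor on how they are correlated. We show that the exponent 3 is optimal, and that no bound independent of game size exists for general-sum games.

We then show that the exponential cost disappears when the solver is fixed. A regularized form of counterfactual regret minimization has a solution-quality bound on every abstraction, with no condition on recall or structure. Consequently, imperfect-recall abstractions of size polynomial in $1/\epsilon$ always suffice for this solver, with a degree independent of depth. With perfect recall, the degree must grow with depth.

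## 1 Introduction

Many imperfect-information games have too many information sets for an equilibrium algorithm to handle. The usual remedy is to group the information sets into *buckets*, compute an equilibrium of the resulting game, and play it in the original game. In practice the buckets often have imperfect recall [23]. The approach rests on the hope that a game with a great many private signals has a small abstraction whose equilibria are good.

There is reason to doubt this hope. Waugh et al. [22] showed that refining an abstraction can make its equilibria more exploitable. Johanson et al. [9] found that an abstract equilibrium can be much worse than the best strategy the abstraction represents. The difficulty is that each player is tested only against an abstracted opponent, who may be unable to see her mistakes.

Positive results have relied on merging information sets that resemble each other. Gilpin and Sandholm [7] gave lossless abstractions for games of ordered signals. Lanctot et al. [16] bounded the regret of counterfactual regret minimization (CFR) [24] in skew well-formed abstractions. Kroer and Sandholm gave solver-independent bounds, first for perfect recall [13], then for imperfect-recall abstractions whose merged subtrees have similar payoffs and nature probabilities [14], and then in a unified framework [15]. Čermák et al. [3] refine an arbitrary abstraction during solving until the result is good, and report small abstractions experimentally. Li and Huang [17] obtain good empirical results by clustering values from a short run of CFR.

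None of these works shows that a small abstraction with low loss exists in general. With correlated signals there is also a known obstacle: Gensbittel, Pęski and Renault [5] proved that no finite list of information structures approximates all information structures uniformly over zero-sum games.

We determine how large an abstraction has to be. Call an abstraction *sound* if all its equilibria are $\epsilon$-Nash equilibria of the original game. Fix the depth and the number of actions. Our main result (Theorem 1) is that every zero-sum game has a sound abstraction with $2^{\tilde O(1/\epsilon^3)}$ buckets. More generally, any abstraction with $K$ buckets has a sound refinement with $(2K)^{\tilde O(1/\epsilon^3)}$ buckets. To our knowledge, this is the first bound independent of game size for general zero-sum games.

The exponent 3 cannot be lowered, even in games of depth three where four buckets contain an exact equilibrium (Theorem 2). In general-sum games, soundness can require a number of buckets linear in the size of the game (Theorem 3). Thus Theorem 1 cannot follow from an argument that also covers general-sum games, as the arguments of [13, 14] do.

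The main idea is to let a small random part of each player's information sets *audit* the other player. An auditing set receives enough extra information to respond well to the non-auditing part of the opponent's strategy. If the auditors have density $\eta$, they punish an exploitable strategy at order $\eta$, while the auditors of the two players meet only at order $\eta^2$. This breaks the regress in which each player must be refined further than the other. Giving the opponent more information, or a best response with some probability, has been used before [1, 9, 10]. Our construction does this for both players at once, by merging information sets alone, and with bounded size.

Finally, we show that a regularized CFR has bounded exploitability on *any* abstraction, in terms of how well the buckets cluster one regularized equilibrium (Theorem 4). With at most $b$ actions, $O(\epsilon^{-3b})$ imperfect-recall buckets then suffice at every fixed depth. Perfect-recall abstractions can need $\Omega(\epsilon^{-(d-1)})$ buckets at depth $d$ (Proposition 4).

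## 2 Extensive-form games and abstraction concepts

We consider finite two-player extensive-form games with perfect recall and payoffs in $[-1,1]$. Except in Theorem 3, games are zero-sum, and $u(z)$ is Player 1's payoff at leaf $z$. In a *$(d,b)$-game*, each information set has at most $b$ actions, and the players together make at most $d$ moves on any path. Nature is unrestricted, except that we delete its moves of probability zero.

Let $\mathcal I_i$ be the information sets of Player $i$, and $A_I$ the actions at $I$. Actions are numbered, so action sets of equal size are identified. The leaves below $I$ form the set $Z_I$, and those below action $a$ at $I$ form $Z_{I,a}$.

### 2.1 Value functions

We use the sequence form [20]. A *sequence* of a player is either empty or a pair $(I,a)$. The *parent sequence* of $I$ is the owner's last sequence before $I$. A strategy of Player 1 is described by its *realization plan* $x$, where $x(s)$ is the product of her own action probabilities along the sequence $s$. We write $x(I)$ for the value at the parent sequence of $I$, and $x(z)$ for the value at her last sequence before $z$. Player 2's plans are denoted by $y$. Each player's plans form a compact convex set.

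Let $\mu$ be the distribution of the leaf when both players play uniformly at random, and put $\langle F\rangle=\sum_z\mu(z)F(z)$. Let $g(z)$ be $u(z)$ times the product of the numbers of actions at the players' moves before $z$. The expected payoff is
$$u(x,y)=\langle gxy\rangle,\qquad |g|\le L:=b^d .$$
The *weight* of $I$ is $w(I)=\mu(Z_I)$, and $w(I,a)=\mu(Z_{I,a})=w(I)/|A_I|$. The total weight of both players' information sets is the expected number of moves, so
$$\sum_I w(I)\le d. \tag{1}$$

Any distribution on actions can be rounded to multiples of $1/M$, changing each entry by at most $1/M$. Doing so at every information set changes each entry of the realization plan by at most $d/M$.

### 2.2 Equilibrium concepts

A profile is an *$\epsilon$-Nash equilibrium* if neither player can gain more than $\epsilon$ by deviating. Put
$$\operatorname{val}(x)=\min_y u(x,y),\qquad \operatorname{gap}(x,y)=\max_{x'}u(x',y)-\operatorname{val}(x).$$
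A profile with gap at most $\epsilon$ is an $\epsilon$-Nash equilibrium, and an $\epsilon$-Nash equilibrium has gap at most $2\epsilon$.

### 2.3 Sound abstractions

As in [14], an *abstraction* only merges information sets. It partitions each player's information sets into buckets, where the members of a bucket have the same action set. Its *size* is the number of buckets. A strategy is *abstract* if it uses a single action distribution in each bucket. A plan with $x(I,a)=x(I',a)$ whenever $I$ and $I'$ share a bucket is realized by an abstract strategy.

An abstraction has *perfect recall* if all members of a bucket are preceded by the same list of their owner's (bucket, action) pairs. Such an abstraction has a Nash equilibrium, and it can be solved by linear programming or CFR.

**Definition 1.** An abstraction is *$(\epsilon,\delta)$-sound* if it has a Nash equilibrium, and each of its $\delta$-Nash equilibria is an $\epsilon$-Nash equilibrium of the original game.

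Merely containing a good profile is easy: round an equilibrium and group the information sets by their rounded action distributions. Soundness asks that the abstraction also rule out the bad profiles.

## 3 Every abstraction has a small sound refinement

Fix a zero-sum $(d,b)$-game and an abstraction $\alpha$ of size $K$. In this section, $O(\cdot)$ hides factors that depend only on $d$ and $b$. The parameter $\eta>0$ is assumed smaller than a constant depending only on $d$ and $b$. Put
$$\lambda=\eta^2,\qquad \rho=\eta^3,\qquad \tau=\eta^4,\qquad M=\lceil1/\tau\rceil,\qquad \Lambda=K/\eta .$$
We describe the construction for one player at a time. It is always carried out for both.

### 3.1 Reference strategies

A few auditors cannot protect a part of the tree that their owner avoids, since they do not make it worthwhile for her to go there. In such a part, essentially all her information sets must audit. This is harmless provided that she avoids the part in *every* near-optimal strategy. We first find reference strategies that identify such parts.

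**Proposition 1.** There are a number $v$ and strategies $\tilde x,\tilde y$, with action probabilities that are multiples of $1/M$, such that for all $x$ and $y$,
$$u(x,\tilde y)+\frac{\tau}{3\lambda}\Phi_1(x)\le v+O(\tau),\qquad u(\tilde x,y)-\frac{\tau}{3\lambda}\Phi_2(y)\ge v-O(\tau).$$
Here
$$\Phi_1(x)=\sum_{I\in\mathcal I_1:\ \tilde x(I)<\lambda}w(I)x(I),\qquad \Phi_2(y)=\sum_{I\in\mathcal I_2:\ \tilde y(I)<\lambda}w(I)y(I).$$

*Proof.* The function
$$u(x,y)+\tau\sum_{I\in\mathcal I_1}w(I)\ln(\lambda+x(I))-\tau\sum_{I\in\mathcal I_2}w(I)\ln(\lambda+y(I))$$
is smooth, concave in $x$ and convex in $y$. Let $(x^*,y^*)$ be a saddle point, and put $v=u(x^*,y^*)$. The derivative at $x^*$ toward any $x$ is nonpositive. With (1), this gives
$$u(x,y^*)+\tau\sum_{I\in\mathcal I_1}\frac{w(I)x(I)}{\lambda+x^*(I)}\le v+\tau\sum_{I\in\mathcal I_1}\frac{w(I)x^*(I)}{\lambda+x^*(I)}\le v+d\tau .$$
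Round $x^*,y^*$ to obtain $\tilde x,\tilde y$. Then $|u(x,\tilde y)-u(x,y^*)|\le Ld\tau$. Also, $\tilde x(I)<\lambda$ implies $x^*(I)\le\lambda+d\tau\le2\lambda$. This proves the first inequality, and the second is symmetric. ∎

We call an information set *dormant* if it appears in the sum defining $\Phi_1$ or $\Phi_2$.

### 3.2 The core

Random sampling works only for information sets of small weight, so we separate the weights at a gap in scale. Let $C$ be a constant, chosen below. The intervals $(\Lambda^{-C(k+1)},\Lambda^{-Ck})$ for $0\le k<\lceil1/\eta\rceil$ are disjoint. By (1), one of them, say $(\theta',\theta)$, satisfies
$$\sum_{I:\ \theta'<w(I)<\theta}w(I)\le d\eta,\qquad \theta'=\theta\Lambda^{-C}. \tag{2}$$

Call $I$ *heavy* if $w(I)\ge\theta$. There are at most $d/\theta$ heavy sets. By perfect recall, the owner's information sets preceding a heavy set are heavy.

A player's remaining information sets split into *branches*. A branch consists of a non-heavy set $R$ whose predecessors are all heavy, together with all her information sets after $R$. We name the branch by $R$. The branch is *light* if $w(R)\le\theta'$ and *medium* otherwise, and it is dormant if $R$ is dormant. For the branches of one player, the sets $Z_R$ are disjoint.

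We define *core labels* recursively.

- The core label of a heavy set is its own name.
- The core label of any other set consists of the core label of its parent sequence, its bucket in $\alpha$, and the action distribution that the reference strategy uses there.
- The core label of a sequence $(I,a)$ consists of $a$ and the core label of $I$. The empty sequence has its own label.

A *core strategy* is one whose behavior depends only on core labels. The reference strategies are core strategies.

The label of a sequence is determined by a heavy or empty sequence, followed by at most $d$ steps with at most $bK(M+1)^b$ possibilities each. So each player has at most
$$N=\Lambda^{C_0}/\theta$$
core labels of sequences, where $C_0$ depends only on $d$ and $b$, and not on $C$. We set $C=C_0+6$. Then
$$\log N=O(\eta^{-1}\log\Lambda). \tag{3}$$

### 3.3 Sketches

Next we give information sets short random descriptions that let them respond to any core strategy. A *continuation* in a branch $R$ of Player 2 is a choice of behavior on that branch. We identify it with the function $Y$ that gives her product of action probabilities from $R$ onward, and is zero outside the branch and $Z_R$. Let $V_R(x)=\min_Y\langle gxY\rangle$.

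The following construction combines sparse sampling [12] with multilevel Monte Carlo [6]. Syed and Wang [19] study such estimators for repeatedly nested expectations. We prove the version we need.

**Proposition 2.** Each information set of Player 2 can be given a random string of
$$O\big(\eta^{-2}\log^{3d}(1/\eta)\,\log(N/\eta)\big)$$
bits, its *sketch*, with the following property. There is a rule that selects an action given only a sketch and a core strategy $x$ of Player 1. For every such $x$ and every branch $R$, the continuation $G_R$ that follows the rule satisfies
$$\mathbb E\langle gxG_R\rangle\le V_R(x)+O(\eta)\,w(R).$$

*Proof.* Call the leaves and Player 2's information sets *positions*. A *random successor* of $(I,a)$ is the next position on a path drawn from $\mu$ conditioned on $Z_{I,a}$. For a core strategy $x$, define
$$V(z)=g(z)x(z),\qquad Q(I,a)=\frac{\mathbb E\,V(J)}{|A_I|},\qquad V(I)=\min_aQ(I,a),$$
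where $J$ is a random successor of $(I,a)$. Then $|V|\le L$, and backward induction gives $V_R(x)=w(R)V(R)$.

Let $k$ be the least positive integer with $Lc^d2^{-k}\le\eta$, where $c=4b(k+1)$. Then $k=O(\log(1/\eta))$ and $4^k=O(\eta^{-2}\log^{2d}(1/\eta))$. For $0\le l\le k$, we define a level-$l$ sketch of each position, and an estimate $\hat V_l$ computed from that sketch and $x$. The sketches do not depend on $x$.

At a leaf $z$, the sketch is one *record*. It holds the core label of Player 1's last sequence, which determines $x(z)$, and the number $g(z)$ rounded to a multiple of $2^{-k}$. The estimate is the product of the two values.

At an information set $I$, for each action $a$ and each $j=0,\dots,l$, draw $4^{l-j}$ random successors $J$ of $(I,a)$. For each one, store a level-$j$ sketch and, if $j\ge1$, a level-$(j-1)$ sketch. All draws are independent. With $\hat V_{-1}=0$, put
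$$\hat Q_l(I,a)=\frac1{|A_I|}\sum_{j=0}^l\operatorname*{average}_J\big(\hat V_j(J)-\hat V_{j-1}(J)\big),\qquad \hat V_l(I)=\min_a\hat Q_l(I,a).$$

We claim that if Player 2 has at most $h$ moves left from a position, then $\hat V_l$ has root mean square error at most $Lc^h2^{-l}$, and the sketch has at most $c^h4^l$ records. This holds at leaves. For the inductive step, the expectations telescope, so $|A_I|\hat Q_l(I,a)$ has bias at most $Lc^{h-1}2^{-l}$. Each difference at index $j$ has root mean square at most $3Lc^{h-1}2^{-j}$. Its average over $4^{l-j}$ draws therefore has standard deviation at most $3Lc^{h-1}2^{-l}$. Adding the bias and the $l+1$ deviations, and then summing over actions, we obtain
$$\Big\|\max_a|\hat Q_l(I,a)-Q(I,a)|\Big\|_2\le4(l+1)Lc^{h-1}2^{-l}\le Lc^h2^{-l}. \tag{4}$$
This also bounds the error of $\hat V_l(I)$. The number of records is at most $2b(l+1)c^{h-1}4^l\le c^h4^l$. The claim follows.

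We use level-$k$ sketches. A record takes $O(\log N+k)$ bits, and the shape of the sketch takes $O(1)$ bits per record, which gives the stated length. The rule selects an action $a_I$ minimizing $\hat Q_k(I,a)$, with ties broken by action number. By (4), $\mathbb E[Q(I,a_I)-V(I)]\le2\eta$. Unrolling the recursion for $V$ gives
$$\langle gxG_R\rangle-V_R(x)=\sum_{I\text{ in }R}G_R(I)\,w(I)\big(Q(I,a_I)-V(I)\big).$$
The last factors are nonnegative, $G_R(I)\le1$, and the weights in the branch sum to at most $d\,w(R)$. Taking expectations completes the proof. ∎

### 3.4 Audits

For each light branch of either player, draw sketches of its information sets, and toss a coin that shows heads with probability $\eta$. All these choices are independent. A light branch is *auditing* if it is dormant or its coin shows heads.

The *full label* of a set in an auditing branch is its core label, together with the sketches along the owner's path from the start of the branch up to and including that set. The full label of any other set is its core label. Let $\alpha^+$ be the abstraction that groups each player's information sets by full label. It refines $\alpha$. It has perfect recall, since a full label determines the full labels and actions that precede it.

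The next proposition says that an abstract player can collect a $\rho$ fraction of what a true best response would gain.

**Proposition 3.** With probability at least $1/2$, both the following statement and its counterpart with the players exchanged hold. For every strategy $x$ that is abstract in $\alpha^+$, there is an abstract strategy $y'$ with
$$u(x,y')\le(1-\rho)\,u(x,\tilde y)+\rho\Big(\operatorname{val}(x)+O\big(\eta+\Phi_1(x)/\eta\big)\Big).$$

*Proof.* Call a core strategy of Player 1 a *grid strategy* if its action probabilities are multiples of $1/M$. There are at most $(M+1)^N$ grid strategies, and they do not depend on the coins or sketches.

*Step 1: a response to each grid strategy.* Fix a grid strategy $\bar x$ and a best response $\hat y$ to it in the original game. For each branch $R$ of Player 2, let $Y_R$ be the continuation used by $\tilde y$. If $R$ is light, let $G_R$ be the continuation that Proposition 2 gives for $\bar x$. Let $y^0$ follow $\hat y$ at heavy sets and $Y_R$ in each branch $R$. For light $R$, put
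$$\chi_R=\begin{cases}1&\text{if $R$ is dormant},\\ 1/\eta&\text{if $R$ is not dormant and its coin shows heads},\\ 0&\text{otherwise}.\end{cases}$$
Note that $\mathbb E\chi_R=1$. Define
$$f=y^0+\sum_{R\text{ light}}\chi_R\,\hat y(R)\,(G_R-Y_R),\qquad y'=(1-\rho)\tilde y+\rho f .$$

The function $f$ need not be a realization plan, but $y'$ is one. On heavy sequences, $y'$ equals $y^\rho:=(1-\rho)\tilde y+\rho\hat y$. In a medium branch, it equals $y^\rho(R)Y_R$. In a light branch, it equals
$$\big(y^\rho(R)-m_R\big)Y_R+m_RG_R,\qquad m_R=\rho\chi_R\hat y(R).$$
So it suffices to check $m_R\le y^\rho(R)$. This is clear when $\chi_R\le1$. When $\chi_R=1/\eta$, we have $\tilde y(R)\ge\lambda$, and hence
$$m_R=\lambda\hat y(R)\le(1-\rho)\lambda+\rho\hat y(R)\le y^\rho(R).$$

The full label of a set in $R$ determines the parent sequence of $R$ and whether $R$ is auditing. It therefore determines $y^\rho(R)$ and $m_R$. It also determines $Y_R$ along the path, and $G_R$ along the path whenever $m_R>0$. Thus $y'$ is abstract.

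*Step 2: concentration.* We have $\langle g\bar xf\rangle=u(\bar x,y^0)+\sum_{R\text{ light}}X_R$, where
$$X_R=\chi_R\,\hat y(R)\,\langle g\bar x(G_R-Y_R)\rangle .$$
The coins are independent of the sketches. So $\mathbb E\langle g\bar xf\rangle$ is the expected payoff against $\bar x$ of following $\hat y$ at heavy sets, $G_R$ in light branches, and $Y_R$ in medium branches. Compared with optimal continuations, the light branches lose $O(\eta)$ in total by Proposition 2. The medium branches lose at most $2Ld\eta$ by (2). Hence
$$\mathbb E\langle g\bar xf\rangle\le\operatorname{val}(\bar x)+O(\eta).$$

The $X_R$ are independent, $|X_R|\le Lw(R)/\eta$, and $\sum_{R\text{ light}}w(R)^2\le\theta'$. By Hoeffding's inequality, $\langle g\bar xf\rangle$ exceeds its mean by $\eta$ with probability at most $\exp(-\eta^4/(2L^2\theta'))$. The probability that this happens for some grid strategy is at most
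$$\exp\Big(N\ln(M+1)-\frac{\eta^4}{2L^2\theta'}\Big)\le\exp\Big(\frac1\theta\Big(\Lambda^{C_0+1}-\frac{\Lambda^{C_0+2}}{2L^2}\Big)\Big)\le\frac1{10}.$$
Outside this event,
$$\langle g\bar xf\rangle\le\operatorname{val}(\bar x)+O(\eta)\quad\text{for every grid strategy }\bar x\text{ and its function }f. \tag{5}$$

Let $H_i$ be the set of leaves below a light branch of Player $i$ whose coin shows heads. Then $\mathbb E\mu(H_i)\le\eta$. The two players' coins are independent, so $\mathbb E\mu(H_1\cap H_2)\le\eta^2$. By Markov's inequality, each of the bounds
$$\mu(H_1)\le10\eta,\qquad\mu(H_2)\le10\eta,\qquad\mu(H_1\cap H_2)\le10\eta^2 \tag{6}$$
fails with probability at most $1/10$. So with probability at least $1/2$, we have (6), (5), and the counterpart of (5) for the other player. Assume this from now on.

*Step 3: arbitrary abstract strategies.* Let $x$ be abstract in $\alpha^+$. Outside auditing branches, its behavior depends only on core labels. Extend this behavior to a core strategy, round it to a grid strategy $\bar x$, and take the corresponding $f$ and $y'$.

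At a leaf that is not below an auditing branch of Player 1, $|x-\bar x|\le d\tau$. Below an auditing branch $R$, both $x$ and $\bar x$ lie in $[0,x(R)+d\tau]$. Therefore, at every leaf,
$$|x-\bar x|\le d\tau+\mathbf 1_{H_1}+\sum_{R\text{ dormant}}x(R)\mathbf 1_{Z_R},\qquad |f|\le2+\eta^{-1}\mathbf 1_{H_2},$$
where the sum is over branches of Player 1. By (6),
$$\big\langle|x-\bar x|(1+|f|)\big\rangle\le(3+\eta^{-1})\big(d\tau+\Phi_1(x)\big)+3\mu(H_1)+\eta^{-1}\mu(H_1\cap H_2)=O\big(\eta+\Phi_1(x)/\eta\big).$$
Now $\langle gxf\rangle\le\langle g\bar xf\rangle+L\langle|x-\bar x||f|\rangle$ and $\operatorname{val}(\bar x)\le\operatorname{val}(x)+L\langle|x-\bar x|\rangle$. Together with (5), these give
$$\langle gxf\rangle\le\operatorname{val}(x)+O\big(\eta+\Phi_1(x)/\eta\big).$$
The proposition follows from $u(x,y')=(1-\rho)u(x,\tilde y)+\rho\langle gxf\rangle$. ∎

We can now prove the main result.

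**Theorem 1.** Fix $d$ and $b$, and let $0<\epsilon<1/2$. Every abstraction of size $K$ of a zero-sum $(d,b)$-game has a perfect-recall refinement that is $(\epsilon,\Omega(\epsilon^4))$-sound and has size at most
$$(K/\epsilon)^{O(\epsilon^{-3}\log^{3d}(1/\epsilon))}.$$
In particular, every zero-sum $(d,b)$-game has such a sound abstraction of size $2^{O(\epsilon^{-3}\log^{3d+1}(1/\epsilon))}$. The hidden constants depend only on $d$ and $b$.

*Proof.* Take $\alpha^+$ satisfying Proposition 3, and let $(x,y)$ be a $\tau$-Nash equilibrium of it. Since $\tilde x$ is abstract, every abstract $y'$ satisfies
$$u(x,y')\ge u(x,y)-\tau\ge u(\tilde x,y)-2\tau\ge v-O(\tau), \tag{7}$$
where the last step is Proposition 1. Taking $y'=\tilde y$ and using Proposition 1 again gives $\Phi_1(x)=O(\lambda)=O(\eta^2)$.

Now take $y'$ from Proposition 3. By (7) and $u(x,\tilde y)\le v+O(\tau)$,
$$v-O(\tau)\le(1-\rho)\big(v+O(\tau)\big)+\rho\big(\operatorname{val}(x)+O(\eta)\big).$$
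Since $\tau/\rho=\eta$, it follows that $\operatorname{val}(x)\ge v-O(\eta)$. Symmetrically, $\max_{x'}u(x',y)\le v+O(\eta)$. So $\operatorname{gap}(x,y)=O(\eta)$, which is at most $\epsilon$ when $\eta$ is a small enough constant multiple of $\epsilon$.

A full label consists of a core label and at most $d$ sketches. By (3) and Proposition 2, it takes $O(\eta^{-3}\log^{3d}(1/\eta)\log\Lambda)$ bits, which gives the size bound. For the last claim, start from the abstraction with one bucket per player and action set, so that $K\le2b$. ∎

The exponent 3 has two sources. A sketch holds about $\epsilon^{-2}$ records, and each record takes about $\epsilon^{-1}$ bits because of the search for a gap in scale. We show next that both factors are needed.

## 4 Complexity and algorithms

### 4.1 Lower bounds on size

**Theorem 2.** For each integer $D\ge2$, there is $c>0$ such that the following holds for all sufficiently small $\epsilon$. There is a zero-sum $(3,2^{D+2})$-game in which every abstraction of size at most
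$$2^{\,c\,\epsilon^{-3+2/(D+1)}}$$
has an exact Nash equilibrium that is not an $\epsilon$-Nash equilibrium of the original game. An abstraction of size four contains an exact equilibrium of the original game.

Since $D$ is arbitrary, no exponent smaller than 3 can replace the one in Theorem 1. The proof is in Appendix A. One part of the game forces the abstraction to separate about $2^{1/\epsilon}$ information sets of Player 1. A second part forces Player 2 to keep track of about $\epsilon^{-2}$ of them at a time.

Without the zero-sum assumption, there is no bound independent of game size.

**Theorem 3.** There are constants $b$ and $\epsilon_0>0$ such that the following holds for all large even $n$. There is a general-sum $(2,b)$-game with $n$ information sets per player and $O(n)$ leaves in which every abstraction of size at most $n/10$ has an exact Nash equilibrium that is not an $\epsilon_0$-Nash equilibrium of the original game.

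The proof is in Appendix B.

### 4.2 Regularized CFR on arbitrary abstractions

Theorem 2 applies when the solver may return any equilibrium. We now show that a suitable solver needs much less. Regularization is a known way to make the iterates of CFR converge [18], and CFR extends to convex objectives [4]. Regression CFR [21] has guarantees in terms of how well the regrets that arise during a run are approximated. The bound below depends instead on how well the abstraction represents one fixed profile, in the manner of Céa's lemma for finite elements [2].

For $0<\tau\le1$, let $(x^\tau,y^\tau)$ be the saddle point in the original game of
$$u(x,y)-\tfrac\tau2\langle x^2\rangle+\tfrac\tau2\langle y^2\rangle .$$
Both regularizers take values in $[0,\tau/2]$, so its gap is at most $\tau$. Write $p(I,a)$ for $x^\tau(I,a)$ or $y^\tau(I,a)$, according to the owner of $I$. For an abstraction $\alpha$, with $B(I)$ the bucket of $I$, define
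$$\operatorname{cost}_\tau(\alpha)=\min_{\varphi}\sum_{I,a}w(I,a)\,\big|p(I,a)-\varphi(B(I),a)\big|,$$
where $\varphi$ takes values in $[0,1]$. This is a weighted $\ell_1$ clustering cost. It can only decrease when $\alpha$ is refined.

*Regularized CFR* maintains abstract strategies $x_t,y_t$. At iteration $t$, Player 1 assigns to each leaf the value
$$\ell_t(z)=\mu(z)\big(g(z)y_t(z)-\tau x_t(z)\big).$$
Player 2 uses $\ell'_t(z)=\mu(z)(-g(z)x_t(z)-\tau y_t(z))$. With $\tau=0$, these are the leaf terms of ordinary CFR.

The counterfactual value of $(I,a)$ is the sum over $Z_{I,a}$ of these leaf values, each multiplied by the owner's probability of continuing from $(I,a)$ to the leaf. The regret $r_t(I,a)$ is this value minus its average under the current action distribution at $I$. Regrets are added over the members of each bucket, and each bucket runs regret matching [8]. The algorithm does not need to know $(x^\tau,y^\tau)$.

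**Theorem 4.** On any abstraction $\alpha$ of a zero-sum $(d,b)$-game, regularized CFR satisfies
$$\frac1T\sum_{t=1}^T\operatorname{gap}(x_t,y_t)\le\tau+\sqrt{\frac{8L^3}{\tau}\Big(\operatorname{cost}_\tau(\alpha)+\frac d{\sqrt T}\Big)},$$
where gaps are measured in the original game. Consequently, for $0<\epsilon<1$, every such game has an abstraction of size at most $2db(M+1)^b$, with $M=\lceil128dL^3/\epsilon^3\rceil$, on which the average gap over $M^2$ iterations with $\tau=\epsilon/2$ is at most $\epsilon$.

*Proof.* The original game has perfect recall, so the usual regret decomposition [24] holds in it. Thus
$$E_t:=\sum_z\ell_t(z)\big(x^\tau(z)-x_t(z)\big)+\sum_z\ell'_t(z)\big(y^\tau(z)-y_t(z)\big)=\sum_{I,a}p(I,a)\,r_t(I,a).$$

We first bound $\sum_tE_t$ from above. The leaf values are at most $2L\mu(z)$ in magnitude, so $|r_t(I,a)|\le4Lw(I,a)$. Consider a bucket $B$ with action set $A$ and total weight $w(B)$. Its regret vectors have Euclidean norm at most $4Lw(B)/\sqrt{|A|}$. Regret matching keeps the positive part of their sum below $\sqrt T$ times this norm. Hence, for the minimizing $\varphi$,
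$$\sum_a\varphi(B,a)\sum_t\sum_{I\in B}r_t(I,a)\le4Lw(B)\sqrt T .$$
Writing $p=\varphi+(p-\varphi)$ and using (1), we obtain
$$\frac1T\sum_tE_t\le4L\Big(\operatorname{cost}_\tau(\alpha)+\frac d{\sqrt T}\Big).$$

For a lower bound, expanding the definition gives
$$E_t=u(x^\tau,y_t)-u(x_t,y^\tau)+\tau\langle x_t(x_t-x^\tau)\rangle+\tau\langle y_t(y_t-y^\tau)\rangle .$$
The first-order conditions at the saddle point give
$$u(x_t,y^\tau)-u(x^\tau,y_t)\le\tau\langle x^\tau(x_t-x^\tau)\rangle+\tau\langle y^\tau(y_t-y^\tau)\rangle .$$
So $E_t\ge\tau D_t$, where $D_t=\langle(x_t-x^\tau)^2\rangle+\langle(y_t-y^\tau)^2\rangle$. Moreover,
$$\operatorname{gap}(x_t,y_t)\le\tau+L\langle|x_t-x^\tau|\rangle+L\langle|y_t-y^\tau|\rangle\le\tau+L\sqrt{2D_t}.$$
Averaging over $t$ and applying Jensen's inequality proves the first claim.

For the second, group the information sets by their owner, the number of her earlier moves, their action set, and the vector $(\lfloor Mp(I,a)\rfloor)_a$. This gives at most $2db(M+1)^b$ buckets, with cost at most $d/M$. Substituting into the first claim gives $\epsilon$. ∎

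The abstraction in Theorem 4 generally has imperfect recall. For two actions, its size is $O(\epsilon^{-6})$ at every fixed depth. Perfect-recall abstractions cannot match this, whatever solver is used.

**Proposition 4.** For every $k\ge1$ and $\epsilon>0$, there is a zero-sum $(k+1,2)$-game in which any perfect-recall abstraction containing an $\epsilon$-Nash equilibrium of the original game has size at least $\frac12(9k\epsilon)^{-k}$.

The proof is in Appendix C.

## 5 Discussion

We have shown that, in zero-sum games of fixed depth and number of actions, the size needed for a sound abstraction is governed by the accuracy alone. If every abstract equilibrium must be good, the size is exponential in about $\epsilon^{-3}$. If the solver is regularized and imperfect recall is allowed, it is polynomial in $1/\epsilon$.

These results have limits. The small abstractions in Theorems 1 and 4 are built from a regularized equilibrium of the original game, so they are not a faster way to solve that game. The first bound of Theorem 4 does apply to buckets chosen by any method. It suggests clustering estimates of the realization plan, which could come from a short warm-up like that of [17]. Our constants are at least exponential in the depth. Our lower bounds concern abstractions that merge information sets, and do not cover those that also relabel actions or alter payoffs.

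It would be interesting to know whether the dependence on depth in Theorem 4 can be made polynomial. The exact exponent in Theorem 1 for each fixed number of actions also remains open.

## A Proof of Theorem 2

**Parameters.** For every positive integer $S$, a standard packing of the sphere gives $2S$ unit vectors in $\mathbb R^D$ with pairwise inner products at most $1-2\Delta$. Here $\Delta=c_DS^{-2/(D-1)}\le1/2$, and $c_D>0$ depends only on $D$. Choose the largest even $S$ and the largest power of two $m$ such that
$$\epsilon\le\frac{\Delta}{384DS},\qquad\epsilon\le\frac1{9\sqrt m}.$$
Then $S=\Theta(\epsilon^{-(D-1)/(D+1)})$ and $m=\Theta(\epsilon^{-2})$. For small $\epsilon$, we have $S\ge100$ and $m\le2^{S/2}$. Since $mS=\Theta(\epsilon^{-3+2/(D+1)})$, it suffices to consider abstractions of size at most $2^{mS/100}$.

**The game.** The *types* are the vertices of a complete binary tree with levels $0,\dots,S$. Even levels belong to Player 1 and odd levels to Player 2. Each non-root type $v$ has a direction $n_v$, one of our $2S$ vectors. Two types have the same direction exactly when they have the same level and are both left or both right children. Each type is a single information set, with actions
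$$(a,e,s)\in\{\pm1\}^D\times\{\text{check},\text{pass}\}\times\{\pm1\}.$$
Player 1 moves first, and her action is not observed. Nature chooses one of two parts with equal probability.

*Part A.* Nature draws a level $k\in\{1,\dots,S\}$ and a type $v$ at that level, both uniformly. We call $2^{-k}/S$ the *mass* of $v$. The owners of $v$ and of its parent each see only their own type, and act. If the owner of $v$ checks, she receives from her opponent
$$\phi_v(a)=\frac{\langle n_v,a\rangle-1+\Delta}{2D},$$
where $a$ is the vector chosen at the parent and the brackets denote the Euclidean inner product. Otherwise the payoff is zero. The function $\phi_v$ is affine. It equals $\Delta/(2D)$ at $n_v$, and is at most $-\Delta/(2D)$ at the origin and at every other direction.

*Part B.* Split level $S$ into $m$ equal blocks. For each $r\le m$, nature draws a uniform type $i_r$ from block $r$ and a uniform sign $\sigma_r$. It also draws a uniform index $r^*$. All draws are independent. Player 1 sees only the type $i_{r^*}$ and acts. Player 2, knowing only that this is Part B, enters or declines. Declining pays her $1/(5\sqrt m)$. If she enters, she sees $(i_r,\sigma_r)_{r\le m}$, chooses a sign $t$, and receives $t\sigma_{r^*}s$.

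We include two copies of the action "decline". The types, the entry decision and the final sign decisions then have different numbers of actions, so they cannot share buckets.

Call a profile *quiet* if every type passes and Player 2 declines. In a quiet profile, a player's own choices of $a$ and $s$ do not affect her payoff. So an abstract quiet profile is an equilibrium of the abstraction as soon as no bucket gains by checking and Player 2 does not gain by entering. We specify such profiles by the means of $a$ and $s$ in each bucket. The quiet profile with all means zero is an equilibrium of the original game, and four buckets represent it.

Now fix an abstraction of size at most $2^{mS/100}$. A type is *alone* if its bucket contains no other type of the same level. Let $f_k$ be the fraction of level-$k$ types that are not alone. Note that $f_0=0$.

**Case 1: $f_k>1/4$ for some $k$.** Call a type *exposed* if it is not alone but its parent is. At least a fraction $f_j-f_{j-1}$ of level $j$ is exposed. So the exposed types have total mass more than $1/(4S)$. We thin them out in two steps.

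First, consider each group of types that share a bucket and a level. Keep as many of its exposed types as possible without exceeding half of the group. A group containing an exposed type has at least two members, so this keeps at least a third of the mass.

Second, for each bucket $B$, consider the remaining types whose parent is in $B$, and keep only one of smallest level. Their parents are alone, so there are at most two such types per level. Masses halve from one level to the next, so this keeps at least a quarter of the mass.

The resulting set $W$ has mass more than $1/(48S)$, and the parents of its members lie in distinct buckets. For $v\in W$, let the bucket of its parent use a vector $a$ with mean $n_v$. Let all other means be zero, and let the profile be quiet.

Checking at $v\in W$ earns $\Delta/(2D)$. Checking at any other non-root type $v'$ earns at most $-\Delta/(2D)$. Indeed, suppose that the bucket of its parent has mean $n_{v'}$. Then some $v\in W$ has the same direction as $v'$ and a parent in that bucket. The parent of $v$ is alone, so the two parents coincide and $v'=v$.

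At most half of each group is in $W$, and the members of a group have equal mass. So no bucket gains by checking. Entering earns zero, which is less than declining. The profile is therefore an equilibrium of the abstraction.

In the original game, one player owns at least half the mass of $W$. By checking at those types, she gains more than
$$\frac12\cdot\frac1{96S}\cdot\frac\Delta{2D}\ge\epsilon .$$

**Case 2: $f_S\le1/4$.** Let $U$ be the set of level-$S$ types that are alone. Consider quiet profiles in which every $a$ has mean zero, so that no bucket gains by checking. Let the mean $\bar s(i)$ of $s$ be an arbitrary sign on the bucket of each $i\in U$, and zero on all other buckets.

Let $Y=|\{r:i_r\in U\}|$, so that $\mathbb EY\ge3m/4$. A sum of $Y$ independent uniform signs has expected magnitude at least $\sqrt{Y/3}\ge Y/\sqrt{3m}$, by Hölder's inequality applied to its second and fourth moments. Thus, in the original game, entering earns
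$$\frac1m\,\mathbb E\Big|\sum_r\sigma_r\bar s(i_r)\Big|\ge\frac{3}{4\sqrt{3m}}.$$
For every choice of the signs on $U$, Player 2 therefore gains at least
$$\frac1{2\sqrt m}\Big(\frac{\sqrt3}4-\frac15\Big)>\frac1{9\sqrt m}\ge\epsilon .$$

It remains to choose the signs so that entering is not profitable in the abstraction. Let $B$ be the random bucket of Player 2's final decision. For $i$ in block $r$, put $q_B(i)=\mathbb E[\sigma_r\mathbf 1\{i_r=i\}\mid B]$. Entering earns at most $\frac1m\mathbb E|\sum_iq_B(i)\bar s(i)|$. Averaged over independent uniform signs on $U$, this is at most $\frac1m(\mathbb E\|q_B\|_2^2)^{1/2}$.

Each block has at least $2^{S/2}$ types. By Fano's inequality, with mutual information $\mathrm I$ measured in bits,
$$\mathbb E\|q_B\|_2^2\le\sum_r\mathbb E\max_i\Pr[i_r=i\mid B]\le\sum_r\frac{\mathrm I(i_r;B)+1}{S/2}.$$
The $i_r$ are independent, so $\sum_r\mathrm I(i_r;B)$ is at most the entropy of $B$, which is at most $mS/100$. Hence
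$$\mathbb E\|q_B\|_2^2\le\frac m{50}+\frac{2m}S\le\frac m{25}.$$
For some choice of signs, entering thus earns at most $1/(5\sqrt m)$. That profile is an equilibrium of the abstraction and is not an $\epsilon$-Nash equilibrium of the original game. ∎

## B Proof of Theorem 3

Kassabov [11] proved that the symmetric groups have generating sets of bounded size whose Cayley graphs have a uniform spectral gap. Add inverses and copies of the identity to these sets, and pass to the transitive action on ordered pairs of distinct points. We obtain constants $D$ and $\beta<1$ and, for each large $n$, permutations $\pi_1,\dots,\pi_D$ of $[n]$ with the following property. The operator
$$(TF)(v,v')=\frac1D\sum_cF(\pi_cv,\pi_cv')$$
on $\mathbb R^{[n]\times[n]}$ is a symmetric contraction, and it has norm at most $\beta$ on the functions that vanish on the diagonal and sum to zero.

Fix $h:[n]\to\{\pm1\}$ taking each value $n/2$ times. Nature draws $v\in[n]$ and $c\in[D]$ uniformly. Player 1 sees $v$ and chooses signs $s,r,t_1,\dots,t_D$. Player 2 sees only $\pi_cv$ and chooses signs $s',t'_1,\dots,t'_D$. Their payoffs are
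$$u_1=\tfrac12\big(t_cs'+rh(v)\big),\qquad u_2=t'_cs .$$
Let $\epsilon_0=(1-\beta^2)/150$. Suppose that an abstraction has size at most $n/10$, and that all its equilibria are $\epsilon_0$-Nash equilibria of the original game.

A player's own choice of $s$ or $s'$ does not affect her payoff. So any assignment of these signs to buckets extends to an abstract equilibrium, by choosing the other coordinates optimally within the abstraction.

No bucket of Player 1 has more than $0.7n$ members. Otherwise it would contain more than $0.2n$ members with each value of $h$, and she would gain more than $0.2$ by changing $r$ in the original game.

Let $B(v)$ be Player 1's bucket containing $v$. Let $C_c(v)$ be the set of $v'$ such that $\pi_cv'$ and $\pi_cv$ share a bucket of Player 2. Put
$$\gamma_1=\frac{|B(v)\cap C_c(v)|}{|B(v)|},\qquad\gamma_2=\frac{|B(v)\cap C_c(v)|}{|C_c(v)|}.$$
Assign $s$ and $s'$ to buckets independently and uniformly. In the original game, Player 2 can guess $s$ correctly for every $c$. In the abstraction she earns $\mathbb E_{v,c}|\bar s|$, where $\bar s$ is the average of $s$ over $C_c(v)$. Averaging over the assignment as well, we get
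$$\epsilon_0\ge\mathbb E(1-|\bar s|)\ge\tfrac12\mathbb E(1-\bar s^2)=\tfrac12\mathbb E(1-\gamma_2).$$
The same argument for Player 1 gives $\epsilon_0\ge\frac14\mathbb E(1-\gamma_1)$.

Define the unit vector $F(v,v')=\mathbf 1\{v'\in B(v)\}/\sqrt{n|B(v)|}$, and define $G$ in the same way from Player 2's buckets. Then
$$\|TF\|_2\ge F\cdot TG=\mathbb E\sqrt{\gamma_1\gamma_2}\ge\mathbb E(\gamma_1+\gamma_2-1)\ge1-6\epsilon_0 .$$

On the other hand, the diagonal part of $F$ has squared norm equal to Player 1's number of buckets divided by $n$, which is at most $0.1$. The projection of $F$ on the function that is constant off the diagonal and zero on it has squared norm at most
$$\frac{\big(\sum_B|B|^{3/2}\big)^2}{n^2(n-1)}\le\frac{\max_B|B|}{n-1}\le0.8 .$$
These two subspaces are invariant under $T$. The remainder of $F$ has squared norm at least $0.1$, and $T$ contracts it by a factor $\beta$. So
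$$\|TF\|_2^2\le1-\frac{1-\beta^2}{10}=1-15\epsilon_0<(1-6\epsilon_0)^2,$$
a contradiction. ∎

## C Proof of Proposition 4

Take an integer $m\ge1/(k\epsilon)$. In round $r=1,\dots,k$, Player 1 sees an independent uniform $p_r\in\{1/m,2/m,\dots,1\}$ and chooses $a_r\in\{0,1\}$. Nature then draws a uniform round $r$. Player 2 sees $r$, $p_1,\dots,p_r$ and $a_1,\dots,a_{r-1}$, and chooses a sign $t$. Player 1 receives $t(a_r-p_r)$. The value of the game is zero.

Consider Player 1's strategy in an $\epsilon$-Nash equilibrium, and let $\sigma_r$ be her probability of choosing 1 at the information set reached in round $r$. A best response earns Player 2 the amount $\frac1k\sum_r\mathbb E|\sigma_r-p_r|$, so this is at most $2\epsilon$. By Markov's inequality, with probability at least $1/2$ we have $|\sigma_r-p_r|\le4k\epsilon$ for all $r$.

Suppose that the strategy is abstract in a perfect-recall abstraction. The bucket reached in round $k$ determines the earlier buckets, and hence all of $\sigma_1,\dots,\sigma_k$. For a given bucket, the event above then confines $(p_1,\dots,p_k)$ to a fixed box of side $8k\epsilon$. Such a box has probability at most $(8k\epsilon+1/m)^k\le(9k\epsilon)^k$. So at least $\frac12(9k\epsilon)^{-k}$ buckets are needed. ∎
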